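\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Xb}{\bar X}
\newcommand{\Yt}{\tilde Y}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The Space of Tetrahedra and the Range of the Borel--Weil Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
{\small\noindent
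Van der Kallen and Magyar realized the Schur module of any three-row diagram
by sections of a line bundle on the space of triangles. We show that the
corresponding theorem for $r$ rows is true exactly when $r\le4$.

For four rows we prove the Borel--Weil theorem, cohomology vanishing and
projective normality for the space of tetrahedra, in every characteristic.
The configuration varieties are Cohen--Macaulay, the modules have good
filtrations, and their multiplicities are given by a lattice-point formula.
For five rows we exhibit a configuration variety which is not normal,
and a line bundle with too many sections.}

\section*{Introduction}

Three objects are attached to a pair of integers $n\ge r$.
We describe them for $r=4$.

{\bf The diagram.} A generalized Young diagram $D$ with at most four rows
is obtained by repeating or omitting columns of
$$
D_4=\begin{array}{*{15}{c@{\,}}}
\Box&&&&\Box&\Box&\Box&&&&\Box&\Box&\Box&&\Box\\
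&\Box&&&\Box&&&\Box&\Box&&\Box&\Box&&\Box&\Box\\
&&\Box&&&\Box&&\Box&&\Box&\Box&&\Box&\Box&\Box\\
&&&\Box&&&\Box&&\Box&\Box&&\Box&\Box&\Box&\Box
\end{array}
$$

{\bf The variety.} Four independent points of $\PP^{n-1}$ span six lines,
four planes and a three-space. These configurations and their limits form
the {\em space of tetrahedra} $\FF_{4,n}$, a singular projective variety
of dimension $4n-4$. Each $D$ determines a line bundle $L_D$ on it.

{\bf The module.} The Young symmetrizer of $D$ defines a Schur module $S_D$
for $GL(n)$. Its dual $W_D$ is spanned by products of minors of a generic
$n\times4$ matrix, one minor for each column of $D$.

\medskip

For three rows, van der Kallen and Magyar \cite[Theorem 1]{KM} proved that
$H^0(\FF_{3,n},L_D)=W_D$, that the higher cohomology vanishes, and that
projective normality holds. With more rows, such theorems are known for
special shapes: the northwest and strongly separated diagrams treated by
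Magyar \cite{M1}, \cite{M2}. There are also combinatorial descriptions of
$S_D$ for special shapes; see \cite{RS}, \cite{Liu}.
Babson, Gunnells and Scott \cite{BGS1}, \cite{BGS2}, partly with Schur modules
in view, desingularized the complex variety $\FF_{4,4}$ and computed the
cohomology ring of their resolution. To our knowledge, no Borel--Weil theorem
for all four-row diagrams has appeared.

Here we prove the theorem for every diagram with at most four rows, over a
field of any characteristic (Theorem \ref{main}). We deduce a formula for the
multiplicities of the irreducibles in $S_D$ (Theorem \ref{mult}).
We then show that four is the largest possible number: for five or more rows,
both $H^0(\FF_{r,n},L_D)=W_D$ and projective normality fail,
again in every characteristic (Theorem \ref{five}).

As in \cite{KM}, the main tool is Frobenius splitting \cite{MR}.
There, the space of triangles is cut out by incidence conditions and is
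split compatibly inside a homogeneous space. For tetrahedra the incidence
conditions define a reducible variety \cite{BGS1}, and we argue differently.
We resolve an affine chart by a vector bundle over a toric threefold blown up
at one point. On this model we find a family of splittings of the
normalization of $\FF_{4,n}$. They give vanishing for $L_D$ and for
certain negative twists of it, which lets us remove the columns of $D$ one at
a time. Normality comes out at the end.

The chart and its edge coordinates are taken from \cite{BGS1}.
The 23 boundary divisors, and the linear equivalences implied by
Lemma \ref{divisors}(a), were found over the complex numbers in \cite{BGS2}.
We reprove what we use, since we need it in all characteristics.

\bigskip
\noindent{\small{\bf Contents.}
{\bf 1.} Definitions \
{\bf 2.} The singular space \
{\bf 2.1} Borel--Weil theorem \
{\bf 2.2} Edge coordinates \
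{\bf 2.3} A local desingularization \
{\bf 3.} Vanishing theorems \
{\bf 3.1} Frobenius splitting \
{\bf 3.2} Negative twists \
{\bf 3.3} Proof of Theorem \ref{main} \
{\bf 4.} Character formula \
{\bf 5.} Five rows \ References}

\section{Definitions}

Let $\kk$ be an algebraically closed field, $V=\kk^n$ with basis
$e_1,\dots,e_n$, and $G=GL(n)$. We put $[r]=\{1,\dots,r\}$, always with $r\le n$,
and abbreviate sets, writing $124$ for $\{1,2,4\}$ and $Ri$ for $R\cup\{i\}$.

A {\em diagram} $D$ with at most $r$ rows is a finite list of non-empty subsets
$C\subset[r]$, its {\em columns}. Their order plays no role.
We write $m_S$ for the number of columns equal to $S$, and $mD$ for the list
repeated $m$ times.

Let $x=(x_{ai})$ be a generic $n\times r$ matrix with columns $v_1,\dots,v_r$.
Denote by $\Delta_{I,S}$ its minor with rows $I$ and columns $S$, and put
$$
\Delta_S=\Delta_{[\,|S|\,],S},\qquad \Delta_\emptyset=1,\qquad
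\Delta_D=\prod_{C\in D}\Delta_C .
$$
The module $W_D$ is the $\kk$-span of all products $\prod_{C\in D}\Delta_{I_C,C}$,
and $W_D(\ZZ)\subset\ZZ[x]$ is their integer span.
In characteristic zero $W_D\cong S_D^*$ \cite{M1}.
For the Young diagram of a partition $\lambda$ one obtains the dual Weyl module
$W_\lambda$. A {\em good filtration} is one whose quotients are dual Weyl modules.

The {\em configuration variety} $\FF_D$ is the closure in
$\prod_{C\in D}\Gr(|C|,V)$ of the set of tuples $(V_C)$, where
$V_C=\langle v_i\mid i\in C\rangle$ and the $v_i$ are independent.
If every non-empty subset of $[r]$ is a column, we get $\FF_{r,n}$.
It has a projection $\pi$ onto each $\FF_D$.
We regard $V_S$ also as a vector bundle, write line bundles additively, and set
$$
L_S=\det V_S^*,\qquad L_\emptyset=0,\qquad L_D=\sum_{C\in D}L_C .
$$
The minors $\Delta_{I,S}$ are the Pl\"ucker coordinates of $V_S$. Hence
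$$
W_D\subset H^0(\FF_D,L_D)\subset H^0(\FF_{r,n},L_D),
$$
and $R_D=\bigoplus_{m\ge0}W_{mD}$ is the homogeneous coordinate ring of $\FF_D$.

Let $U_D\subset\FF_D$ be the affine open set $\Delta_D\ne0$.
Its ring is generated by the ratios $\Delta_{I,C}/\Delta_C$.
The corresponding open set of $\FF_{r,n}$ is called $U$.
It meets every $G$-orbit, since a general translate of any configuration lies in it.
For $0<|S|=k<n$ put
$$
f_S=\Delta_{[k-1]\cup\{k+1\},\,S}\,/\,\Delta_S .
$$
The Desnanot--Jacobi identity says that for distinct $i,j\notin R$,
\begin{equation}\label{DJ}
f_{Ri}-f_{Rj}=\pm\frac{\Delta_R\,\Delta_{Rij}}{\Delta_{Ri}\,\Delta_{Rj}} .
\end{equation}

Finally, let $X$ be a normal variety in characteristic $p$, let $q=p^e$, and let
$N$ be an effective Weil divisor. We say $X$ is {\em $q$-split along} $N$ if the map
$\OO_X\to\Fr^e_*\OO_X(N)$ splits. If every $N$ has this property for some $q$,
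then $X$ is {\em globally $F$-regular} \cite{S2}.

\section{The singular space}

\subsection{Borel--Weil theorem}

\begin{thm}\label{main}
Let $n\ge4$ and let $D$ be any diagram with at most four rows.\\
(a) We have $H^0(\FF_{4,n},L_D)=H^0(\FF_D,L_D)=W_D$, and the higher cohomology
of $L_D$ vanishes on both varieties.\\
(b) The varieties $\FF_{4,n}$ and $\FF_D$ are normal, and the ring $R_D$ is normal
and Cohen--Macaulay. The varieties are globally $F$-regular in positive
characteristic, and have rational singularities in characteristic zero.\\
(c) The module $W_D$ has a good filtration, and $W_D=W_D(\ZZ)\otimes\kk$.
In particular its character does not depend on $\kk$.
\end{thm}

The proof is completed in section \ref{proof}.
Until section \ref{fiverows} we take $r=4$ and write $X=\FF_{4,n}$.
Let $\Xb$ be its normalization, and let $X^\circ\subset(\PP^{n-1})^4$ be the open
orbit, consisting of independent quadruples. The complement of $X^\circ$ is the
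{\em boundary}. The letter $T$ always denotes one of the 14 proper non-empty
subsets of $[4]$.

\subsection{Edge coordinates}

The functions $f_{Ri}-f_{Rj}$ on $U$ are called {\em edge coordinates}.
Let $\UU$ be the group of lower unitriangular $n\times n$ matrices whose last $n-4$
columns are those of the identity. We identify an element $u\in\UU$ with its first
four columns. This group preserves $U$ and the edge coordinates, and it acts simply
transitively on the big cell of flags $V_1\subset V_{12}\subset V_{123}\subset V_{1234}$.
So $U=\UU\times Y$, where $Y\subset U$ is the locus on which this flag is standard.
It is irreducible of dimension $(4n-4)-(4n-10)=6$.

\begin{lem}\label{edge}
The edge coordinates generate the ring $\kk[Y]$.
\end{lem}

\pf On $U$, a space $V_S$ of dimension $k$ contains a unique vector
$u_S\in e_k+\langle e_{k+1},\dots,e_n\rangle$. For $k\le3$ its coefficient of $e_{k+1}$
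is $f_S$. Since $V_{Rij}$ contains $V_{Ri}$ and $V_{Rj}$, uniqueness gives
\begin{equation}\label{us}
u_{Ri}-u_{Rj}=(f_{Ri}-f_{Rj})\,u_{Rij}.
\end{equation}
On $Y$ we have $u_{[k]}=e_k$ for $k\le4$. By descending induction on $|S|$, all $u_S$ are
polynomial in the edge coordinates. The $u_R$, for $R$ in a maximal chain of non-empty
subsets of $S$, form a unitriangular basis of $V_S$. So the ratios
$\Delta_{I,S}/\Delta_S$ are polynomial in the edge coordinates too. \qed

By (\ref{us}), the function $f_{Ri}-f_{Rj}$ is the local expression of the natural map
$V_{Ri}/V_R\to V_{Rij}/V_{Rj}$. This is a global section of
\begin{equation}\label{class}
L_{Ri}+L_{Rj}-L_R-L_{Rij},
\end{equation}
vanishing exactly where $V_{Ri}=V_{Rj}$. If none of these sections vanishes at a point,
then $V_{Rij}=V_{Ri}+V_{Rj}$ throughout, and the point lies in $X^\circ$.
Thus the boundary is the union of their zero sets.

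\subsection{A local desingularization}

Let $\bar T=T$ if $|T|$ is odd, and $\bar T=[4]\setminus T$ if $|T|=2$.
Let $\TT$ be the torus with coordinates $t_1,\dots,t_4,a_2,a_3$. Put $a_1=1$ and
$$
t_S=\prod_{i\in S}t_i,\quad \delta_S=\prod_{i<j\text{ in }S}(t_i-t_j),\quad
\delta=\delta_{[4]},\quad b=-a_2t_{[4]},\quad c=a_3b .
$$
Consider the $4\times4$ matrix $g$ whose $i$-th column is
$(1,\ t_i,\ bt_i^{-1},\ ct_i^2)$. Vandermonde determinants give
\begin{equation}\label{minors}
\Delta_i=1,\quad \Delta_{ij}=\pm(t_i-t_j),\quad
\Delta_{ijk}=\pm\frac{b\,\delta_{ijk}}{t_{ijk}},\quad
\Delta_{[4]}=\pm\frac{bc\,\delta}{t_{[4]}},
\end{equation}
and show that, for $1\le|S|\le3$, the value of $f_S$ on $g$ is the character
$$
\phi_S=a_{|S|}\,t_{\bar S}.
$$
Projecting the configuration of $g$ to $Y$ gives a rational map $\TT\dashrightarrow Y$.
The edge coordinates pull back to
$$
t_i-t_j,\qquad a_2t_k(t_i-t_j),\qquad a_3t_kt_l(t_i-t_j),\qquad\{i,j,k,l\}=[4].
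$$
From these we recover the ratios $t_k/t_l$, then the $t_i$, and then $a_2,a_3$.
As $\dim Y=6$, the map is birational.

Let $\TT_0$ be the three-dimensional torus with characters $t_i/t_j$, and $e$ its identity.
The kernel of $\TT\to\TT_0$ is $\Gm^3$, whose $k$-th factor scales the $\phi_S$ with $|S|=k$.
Let $\Pi\supset\TT_0$ be the permutohedral threefold, the smooth projective toric variety
of the fan of Weyl chambers. It has a toric divisor $\Pi_K$ for each proper non-empty
$K\subset[4]$. The order of $t_i/t_j$ along $\Pi_K$ is computed by giving $t_i$ the order $0$
for $i\in K$ and $1$ for $i\notin K$.

For $k=1,2,3$ the monomials $(t_{\bar S})_{|S|=k}$ define a morphism
$\Pi\to\PP(\kk^{\binom4k})$, since on each chamber one of them divides the rest.
It embeds $\TT_0$ as a closed subgroup of the coordinate torus and sends each $\Pi_K$ into
a coordinate hyperplane. So the scheme-theoretic preimage of ${\bf1}=(1:\dots:1)$ is the
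reduced point $e$. Let $Z$ be the blowup of $\Pi$ at $e$.
Projection from ${\bf1}$ gives morphisms $Z\to\PP(\kk^{\binom4k}/\kk{\bf1})$.
Let $\ell_k$ be the pull-back of the tautological line, and define
$$
\Yt=\text{total space of }\ \ell_1\oplus\ell_2\oplus\ell_3\ \text{ over }Z .
$$
This smooth variety maps properly to $\prod_k\kk^{\binom4k}/\kk{\bf1}$, in which
$(f_S)$ embeds $Y$ as a closed subvariety by Lemma \ref{edge}.
Over $\Pi\setminus e$, the bundle $\ell_k$ is also the pull-back of the tautological line of
$\PP(\kk^{\binom4k})$. So that part of $\Yt$ is open in a toric variety with torus $\TT$,
and there the map is $(\phi_S)$. Hence {\em $\Yt\to Y$ is proper and birational}.
The construction is valid over $\ZZ$.

(The threefold $Z$ is a birational model of the quotient of the flag variety of $\kk^4$
by its torus. Other models of this quotient are studied in \cite{CO}, \cite{BOS}.)

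We name the following prime divisors of $\Yt$:
\begin{itemize}
\item $A_1,A_2,A_3$, where the component in $\ell_1,\ell_2,\ell_3$ vanishes;
\item $B_{ij}$, the preimage of the proper transform of the surface $t_i=t_j$;
\item $E_T$, the preimage of $\Pi_{\bar T}$, with the convention $E_\emptyset=E_{[4]}=0$;
\item $Q$, the preimage of the exceptional divisor of $Z$.
\end{itemize}
The $A_k$ and $E_T$ are the toric ones. By construction $\phi_S$ has order $1$ along
$A_{|S|}$, order $0$ along the other $A_k$, order $-1$ along $Q$, and
\begin{equation}\label{ordE}
\ord_{E_T}\phi_S=\min(|S|,|T|)-|\bar S\cap\bar T| .
\end{equation}
Let $\Omega=\bigwedge_i dt_i/t_i\wedge da_2/a_2\wedge da_3/a_3$.

\begin{lem}\label{divisors}
On $\Yt$ we have, with $k=|R|+1$ in (a),
\begin{align*}
(a)&&\Div(f_{Ri}-f_{Rj})&=A_k+B_{ij}+E_R+E_{Rij}+\sum_{|T|=k,\ T\ne Ri,Rj}E_T,\\
(b)&&\Div(1-t_i/t_j)&=B_{ij}+Q-\sum_{i\in\bar T,\ j\notin\bar T}E_T,\\
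(c)&&\Div\Omega&=2Q-\sum_kA_k-\sum_TE_T .
\end{align*}
\end{lem}

\pf Part (b) is read off on $\Pi$, where the surface $t_i=t_j$ is smooth at $e$.
In (c), the form has simple poles on the toric divisors, and blowing up a smooth
center of codimension three contributes $2Q$.

For (a), note that $\phi_{Ri}/\phi_{Rj}=(t_i/t_j)^{\pm1}$. This gives the coefficients of the
$A_k$, of $B_{ij}$ and of $Q$. The order along $E_T$ is the smaller of the two orders (\ref{ordE}).
By symmetry take $\{i,j\}=\{1,2\}$. The minimum is $1$ for the following $T$, and $0$ for all others:
$$
\begin{array}{ll}
R=\emptyset:&T=3,\ 4,\ 12;\\
R=3:&T=3,\ 12,\ 14,\ 24,\ 34,\ 123;\\
R=34:&T=34,\ 123,\ 124.
\end{array}
$$
This is the stated formula. \qed

The proper birational map $\UU\times\Yt\to U$ factors through the preimage $\bar U\subset\Xb$.
We push forward the cycles $\UU\times A_k$, $\UU\times B_{ij}$, $\UU\times E_T$, take closures in
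$\Xb$, and denote the results again by $A_k,B_{ij},E_T$.
Every component of the boundary of $\Xb$ is a $G$-stable divisor, and therefore meets $\bar U$.
This has two consequences. First, a divisor supported on the boundary can be computed on
$\UU\times\Yt$; thus the right side of (a) represents the class (\ref{class}) on $\Xb$.
Second, the boundary is the union of the 23 divisors $A_k,B_{ij},E_T$.

\begin{lem}\label{sections}
The space $H^0(\Xb,L_D)$ consists of the polynomials $f(x)$ which are homogeneous of the
same degree as $\Delta_D$ in each $v_i$, and for which $f/\Delta_D$ is regular on $\UU\times\Yt$.
\end{lem}

\pf The natural maps $L_S\to\sum_{i\in S}L_i$ are isomorphisms on $X^\circ$, and
$\Xb\to(\PP^{n-1})^4$ is birational. So every section is a polynomial of the stated degrees.
Conversely, such a polynomial is a section on $X^\circ$. It extends if and only if it has no pole
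on a boundary divisor, and this can be tested on $\bar U$, hence on $\UU\times\Yt$. \qed

We also need the canonical class. On the chart $x_{1i}=1$ of $(\PP^{n-1})^4$, let $dx$ be the
wedge product of all $dx_{ai}$ with $a\ge2$. Let $du$ be the wedge product of all $du_{ai}$ with
$a>i$, a bi-invariant form on $\UU$.

\begin{lem}\label{volume}
We have $dx=\pm\,\Delta_{[4]}^{\,n-3}\;b^2\delta\,t_{[4]}^{-1}\;du\wedge\Omega$.
\end{lem}

\pf We may use the coordinates given by $x=ug$. They differ from those of $\UU\times Y$ by a
right translation of $u$ depending on the point of $\TT$, which preserves $du\wedge\Omega$.
We compute the Jacobian row by row, in the variables $u,t,b,c$.

Since $x_{2i}=u_{21}+t_i$, we have $dt_i\equiv-du_{21}$ modulo $dx_{2i}$. Then
$$
dx_{3i}\equiv du_{31}+t_i\,du_{32}+t_i^{-1}db+(bt_i^{-2}-u_{32})\,du_{21},
$$
so rows 2 and 3 together contribute $\pm b\delta/t_{[4]}^2$.
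Modulo the differentials already used,
$$
dx_{4i}\equiv du_{41}+t_i\,du_{42}+bt_i^{-1}du_{43}+t_i^2\,dc,
$$
which contributes $\pm b\delta/t_{[4]}$. Each later row contributes $\det g=\Delta_{[4]}$.
Finally $dt_1\cdots dt_4\,db\,dc=\pm t_{[4]}bc\,\Omega$. Multiply and use (\ref{minors}). \qed

\section{Vanishing theorems}

Assume that $\kk$ has characteristic $p>0$, until the last step of section \ref{proof}.

\subsection{Frobenius splitting}

We recall some standard facts about a normal projective variety, with canonical class $K$
(\cite[Ch.~1]{BK}, \cite{SS}).

\begin{itemize}
\item[(F1)] Sections $\sigma$ of $(1-q)K$ correspond to maps $\Fr^e_*\OO\to\OO$.
The variety is $q$-split along $N$ if and only if some $\sigma$ has $\Div\sigma\ge N$ and
$\sigma(1)\ne0$. Suppose $y_1,\dots,y_d$ are independent generators of the function field, and
$\sigma=h\,(dy_1\cdots dy_d)^{1-q}$ with $h$ a Laurent polynomial. Then the constant $\sigma(1)$ is
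the $q$-th root of the coefficient of $(y_1\cdots y_d)^{q-1}$ in $h$.
\item[(F2)] A variety which is $q$-split along $N$ and $q'$-split along $N'$ is $qq'$-split
along $q'N+N'$.
\item[(F3)] A $q$-splitting along $N$ embeds $H^i(M)$ in $H^i(qM+N)$ for each line bundle $M$.
In particular, ample bundles on a split variety have no higher cohomology.
\item[(F4)] A variety which is $q$-split along a divisor with smooth affine complement is
globally $F$-regular \cite[Theorem 3.9]{SS}.
\end{itemize}

Put $s=q-1$. Given integers $w_{ij}\ge0$, for $i\ne j$ in $[4]$, define
$$
d_T=s-\sum_{i\in\bar T,\ j\notin\bar T}w_{ij},\qquad
\Psi=\prod_{i\ne j}(1-t_i/t_j)^{w_{ij}} .
$$
We call $w$ a {\em weighting} if $\sum w_{ij}=2s$, all $d_T\ge0$, and the constant term of
$\Psi$ is non-zero in $\kk$.

\begin{prop}\label{split}
For each weighting, $\Xb$ is $q$-split along a divisor
$$
H_{[4]}+\sum_TH_T+s\sum_kA_k+\sum_{i<j}(w_{ij}+w_{ji})B_{ij}+\sum_Td_TE_T,
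$$
where $H_T$ is a sum of $d_T$ members of $|L_T|$, and $H_{[4]}$ is effective and contains the
zero divisor of the section $\Delta_{[4]}$ of $L_{[4]}$.
\end{prop}

\pf Counting the occurrences of each $w_{ij}$ gives
$$
\sum_{|T|=k}d_T=2s\quad(k=1,2,3),\qquad \sum_{T\ni i}d_T=3s,
$$
and, for $\{i,j,k,l\}=[4]$,
$$
d_{ij}+d_{ijk}+d_{ijl}=s+w_{ij}+w_{ji},\qquad d_{ijk}=s-w_{il}-w_{jl}-w_{kl}.
$$
Let $D$ have $d_T$ columns $T$ and $(n-3)s$ columns $[4]$. We choose a product of minors
$P\in W_D$ as follows. For $k\le3$, use the first $k$ rows of $x$ in $s$ of the $2s$ columns of
size $k$, and the last $k$ rows in the others. For the columns $[4]$, use each of the $n-3$
intervals of four consecutive rows $s$ times. The divisor of $P$ as a section of $L_D$ has the
required form $H_{[4]}+\sum H_T$.

Since $P$ has degree $ns$ in each $v_i$, the expression $\sigma=P\,(dx)^{-s}$ is a section of
$-sK$ on $X^\circ$, with the same divisor there as $P$. From (\ref{minors}) and the identities above,
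$$
\prod_T\Delta_T^{d_T}=\pm\,(b^2\delta\,t_{[4]}^{-1})^s\,\Psi .
$$
Lemma \ref{volume} now gives
\begin{equation}\label{sigma}
\sigma=\pm\,\frac P{\Delta_D}\;\Psi\;(du\wedge\Omega)^{-s}.
\end{equation}
Here $P/\Delta_D$ is a local equation for the divisor of $P$. By Lemma \ref{divisors}(b) and (c),
the remaining factor has divisor
$s\sum A_k+\sum(w_{ij}+w_{ji})B_{ij}+\sum d_TE_T$; the terms in $Q$ cancel.
So $\sigma$ is regular on $\Xb$, with the stated divisor.

It remains to show $\sigma(1)\ne0$. By (F1) we need the coefficient of the monomial
$\prod_{a>i}u_{ai}^s$ in the Laurent polynomial $\Psi P/\Delta_D$ on $\UU\times\TT$.
By Lemma \ref{edge}, $P/\Delta_D$ is a polynomial in $u$ and the edge coordinates.
For the diagonal subgroup of $\Gm^3$, the edge coordinates have degree one and $\Psi$ has degree zero.
So we may set the edge coordinates equal to zero in $P/\Delta_D$.
Then $V_S=V_{[\,|S|\,]}$ for all $S$, and $P/\Delta_D$ becomes $(M_1\cdots M_{n-1})^s$, where $M_d$ is
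the minor of the $n\times4$ matrix $u$ whose main diagonal is the whole subdiagonal
$u_{d+1,1},u_{d+2,2},\dots$. In the lexicographic order which reads $u$ row by row, the leading
term of $M_d$ is that diagonal. Hence $(M_1\cdots M_{n-1})^s$ has leading term $\prod u_{ai}^s$.
The coefficient we want is therefore the constant term of $\Psi$, which is non-zero. \qed

We use two kinds of weightings.

\medskip\noindent{\bf Paths.} For $\{i,j,k,l\}=[4]$, the {\em path} $i\to j\to k$ has $q=p$,
$w_{ij}=w_{jk}=s$, and all other entries zero. The constant term of $\Psi$ is $1$. We have $d_T=s$ for
$$
T=k,\ l,\ ij,\ il,\ ijk,\ jkl,
$$
and $d_T=0$ otherwise. Three paths will be needed by name:
$$
\begin{array}{c|l|l}
\text{path}&T\text{ with }d_T=s&B_{ij}\text{ which occur}\\\hline
3\to2\to1&1,\ 4,\ 23,\ 34,\ 123,\ 124&B_{12},\ B_{23}\\
4\to2\to1&1,\ 3,\ 24,\ 34,\ 123,\ 124&B_{12},\ B_{24}\\
2\to4\to3&1,\ 3,\ 12,\ 24,\ 134,\ 234&B_{24},\ B_{34}
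\end{array}
$$

\noindent{\bf The weighting $w^*$.} Take $q=p^2$ and
$$
w_{12}=s-p,\qquad w_{23}=s-1,\qquad w_{34}=p,\qquad w_{43}=1,
$$
with all other entries zero. The constant term of $\Psi$ is that of
$(1-t_3/t_4)^p(1-t_4/t_3)$, namely $1+p$, which is $1$ in $\kk$. The $d_T$ are as follows;
note that $s-p\ge1$.
$$
\begin{array}{c|cccc|cccc}
T&1&2&3&4&123&124&134&234\\\hline
d_T&p&1&s-p&s-1&s-p&0&p&s
\end{array}
$$
$$
\begin{array}{c|cccccc}
T&12&13&14&23&24&34\\\hline
d_T&s&0&s-p&p-1&0&1
\end{array}
$$

\begin{prop}\label{nef}
The variety $\Xb$ is globally $F$-regular, and $H^i(\Xb,L_D)=0$ for all $D$ and all $i>0$.
\end{prop}

\pf Every boundary divisor occurs in the splitting of some path. By (F2), $\Xb$ is split
along the union of the boundary and the zero set of $\Delta_{[4]}$. The complement of this union is
the smooth affine open set $\Delta_{[4]}\ne0$ of $(\PP^{n-1})^4$, so (F4) applies.
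In particular $\Xb$ is $q$-split along an ample divisor $N$. Since $L_D$ is globally generated,
$qL_D+N$ is ample, and (F3) gives the vanishing. \qed

\begin{prop}\label{good}
Let $n=4$. For every $G$-linearized line bundle $M$ on $\Xb$, the module $H^0(\Xb,M)$
has a good filtration.
\end{prop}

\pf A $p$-splitting is {\em canonical} if it is invariant under the maximal torus and is killed
by the divided powers $e_\alpha^{(j)}$, for all simple roots $\alpha$ and all $j\ge p$.
Mathieu's theorem (\cite{Mat}, \cite[Theorem 4.2.13]{BK}) states that if a variety acted on by a
simply connected semisimple group has a canonical splitting, then the sections of each linearized
line bundle have a good filtration. It is enough to apply it to $SL(4)$.

Take the splitting $\sigma=P(dx)^{1-p}$ of any path. It transforms under $SL(4)$ as $P$ does.
The polynomial $P$ has degree $4(p-1)$ in each row of $x$, so it is invariant under the torus.
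Adding $z$ times one row to an adjacent row changes only $p-1$ of the minors in $P$, each
linearly in $z$. So the translate of $P$ has degree less than $p$ in $z$, as required. \qed

\subsection{Negative twists}

In this subsection $n=4$, so that $L_{[4]}$ is trivial. Let $X'$ be the normalization of the
configuration variety whose columns are $123$ and all sets of size $1$ or $2$.
The projection $\rho:\Xb\to X'$ is birational. For a line bundle $M$ on $X'$, the Leray
sequence gives
\begin{equation}\label{leray}
H^0(X',M)=H^0(\Xb,M),\qquad H^1(X',M)\subset H^1(\Xb,M).
\end{equation}

\begin{prop}\label{twist}
(a) For all $D$ and $T$ we have $H^i(\Xb,L_D-L_T)=0$ for $i>0$.\\
(b) If all columns of $D$ have size two and $12$ is one of them, then
$H^1(X',L_D-L_1-L_{123})=0$.
\end{prop}

\pf Fix a line bundle $L$. Call an effective divisor $N$ {\em admissible} for $L$ if, for some $q$,
the variety is $q$-split along $H+N$ with $H$ effective and $H\sim(q-1)L$.
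Subdivisors of admissible divisors are admissible. So are sums, by (F2), because
$q'(q-1)+(q'-1)=qq'-1$. If $N$ is admissible and Cartier, then (F3) gives
\begin{equation}\label{inject}
H^i(L_D-L)\subset H^i(qL_D-L+N).
\end{equation}
Suppose $L$ is a sum of distinct $L_S$, and a weighting has $d_S=s$ for each of these $S$.
By Proposition \ref{split}, every boundary divisor occurring in its splitting is admissible for $L$.
So is some member of $|L_T|$, for every other $T$ with $d_T>0$.

(a) By symmetry it is enough to treat $T=1$, $12$ and $123$.

Let $L=L_1$. Lemma \ref{divisors}(a) gives
\begin{equation}\label{rel}
L_1+L_2\ \sim\ L_{12}+A_1+B_{12}+E_3+E_4+E_{12}.
\end{equation}
The path $3\to2\to1$ shows that $A_1,B_{12},E_4$ are admissible. The path $2\to4\to3$ supplies
$E_3$, $E_{12}$ and a member of $|L_{12}|$. So there is an admissible $N\sim L_1+L_2$.
The right side of (\ref{inject}) is then $H^i(qL_D+L_2)$, which vanishes by Proposition \ref{nef}.

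Let $L=L_{12}$. This time we use
$$
L_{12}+L_{13}\ \sim\ L_1+L_{123}+A_2+B_{23}+E_1+E_{123}+E_{14}+E_{23}+E_{24}+E_{34}.
$$
The path $2\to4\to3$ supplies $E_{24}$, and $w^*$ supplies all the other terms on the right.
So $H^i(L_D-L_{12})\subset H^i(qL_D+L_{13})=0$.

The case $T=123$ follows from the case $|T|=1$ by duality. Indeed
$(V_S)\mapsto(V_{[4]\setminus S}^\perp)$ takes the configuration of a basis to that of the dual
basis. It is therefore an automorphism of $X$, and it exchanges $L_S$ with $L_{[4]\setminus S}$.

(b) Let $L=L_1+L_{123}$. The paths $3\to2\to1$ and $4\to2\to1$ both have $d_1=d_{123}=s$, so
$N=A_1+B_{12}+E_3+E_4$ is admissible. By (F1), $\rho_*N$ is admissible on $X'$.

We claim $\rho_*E_{12}=0$. By Lemma \ref{divisors}(a), on $E_{12}$ we have $V_1=V_2$, and the five
projective lines other than $V_{12}$ coincide. A point of the image is thus specified, up to finitely
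many choices, by a line in $\PP^3$, three points on it, a plane $V_{123}$ containing it, and a
space $V_{12}$ between $V_1$ and $V_{123}$. This makes $4+3+1+1=9$ parameters, while $\dim X'=12$.

Now (\ref{rel}) gives $\rho_*N\sim L_1+L_2-L_{12}$. By (\ref{inject}) on $X'$,
$$
H^1(X',L_D-L)\subset H^1\bigl(X',(qL_D-L_{12}+L_2)-L_{123}\bigr).
$$
The bundle in parentheses is the bundle of a diagram, since $12\in D$.
So the right side vanishes by (\ref{leray}) and part (a). \qed

\subsection{Proof of Theorem \ref{main}}\label{proof}

\noindent{\bf Reduction.} Over any $\kk$, suppose that
\begin{equation}\label{BW}
H^0(\Xb,L_D)=W_D\quad\text{for all }D.
\end{equation}
Then $R_D$ is the section ring of a line bundle on a normal projective variety, so it is normal.
Hence $\FF_D$ is normal, $\Xb=X$, and $\pi_*\OO_X=\OO_{\FF_D}$.
Suppose also that all $L_D$ have no higher cohomology on $\Xb$. Applying this to large multiples
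of $D$ gives $R^i\pi_*\OO_X=0$ for $i>0$, and part (a) follows.

\medskip\noindent{\bf The case $n=4$.}
A column $[4]$ only multiplies both sides of (\ref{BW}) by the determinant, so we omit such columns.
Suppose $D$ is non-empty. Choose a column of odd size if there is one, and any column otherwise.
By symmetry we may assume it is $[k]$. Let $D'$ be the rest of $D$.

\smallskip\noindent{\bf Claim:} the multiplication map
$\Lambda^kV^*\otimes H^0(\Xb,L_{D'})\to H^0(\Xb,L_D)$ is onto, and its kernel has a good filtration.

\smallskip
Let $\mathcal K$ be the kernel of $\Lambda^kV^*\otimes\OO\to L_{[k]}$. The flag
$V_1\subset V_{12}\subset V_{123}$ filters $\mathcal K$ equivariantly, with the following
line bundles as quotients:
$$
\begin{array}{ll}
k=1:&L_{12}-L_1,\quad L_{123}-L_{12},\quad -L_{123};\\
k=3:&L_{12}-L_{123},\quad L_1-L_{12},\quad -L_1;\\
k=2:&L_1+L_{123}-L_{12},\quad L_1-L_{123},\quad L_{123}-L_1,\quad -L_{12},\\
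&L_{12}-L_1-L_{123}.
\end{array}
$$
For $k$ odd, each of these has vanishing $H^1$ after twisting by $L_{D'}$, by
Proposition \ref{twist}(a). For $k=2$ all columns have size two, and by (\ref{leray}) we may work
on $X'$. Then Proposition \ref{twist}(a) handles the first four quotients and (b) handles the last.
In every case $H^1(\mathcal K\otimes L_{D'})=0$, so the map is onto. Its kernel is filtered by the
sections of the twisted quotients, so it has a good filtration by Proposition \ref{good}.
This proves the Claim.

By induction on the number of columns, the map
\begin{equation}\label{onto}
\bigotimes_{C\in D}\Lambda^{|C|}V^*\longrightarrow H^0(\Xb,L_D)
\end{equation}
is onto, which is (\ref{BW}). Modules with good filtration are closed under extensions and under
tensor products \cite{Mat}, so the kernel of (\ref{onto}) has a good filtration.
So does its target, by Proposition \ref{good}.

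\medskip\noindent{\bf General $n$.}
The variety $X$ is a locally trivial bundle over $\Gr(4,V)$ with fiber $\FF_{4,4}$, so it is normal.
Let $\mathcal R$ be the tautological bundle on the Grassmannian, and $\mathcal W$ the direct image
of $L_D$. Applying (\ref{onto}) on the fibers gives an exact sequence of homogeneous bundles
$$
0\to\mathcal N\to\bigotimes_{C\in D}\Lambda^{|C|}\mathcal R^*\to\mathcal W\to0 .
$$
Both $\mathcal N$ and $\mathcal W$ are filtered by the bundles associated to the $GL(4)$-modules
$W_\lambda$, for partitions $\lambda$. By Kempf's vanishing theorem \cite[II.4]{J}, such a bundle has no
higher cohomology, and its sections form the $GL(n)$-module $W_\lambda$.
Therefore $H^0(X,L_D)=H^0(\mathcal W)$ has a good filtration, with multiplicities independent of $n$,
and it is a quotient of $H^0(\bigotimes\Lambda^{|C|}\mathcal R^*)$.

The last space is a quotient of $\bigotimes\Lambda^{|C|}V^*$. This is a case of the Proposition in
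the Appendix of \cite{KM}: for a parabolic subgroup $P\supset B$ and weights $\mu_j$ with
${\rm ind}_B^G\mu_j\ne0$, the map
$\bigotimes_j{\rm ind}_B^G\mu_j\to{\rm ind}_P^G\bigl(\bigotimes_j{\rm ind}_B^P\mu_j\bigr)$ is onto.
So (\ref{BW}) holds, and with Proposition \ref{nef} we obtain (a) in characteristic $p$.

Global $F$-regularity passes from $X$ to $\FF_D$ because $\pi_*\OO_X=\OO_{\FF_D}$
\cite[Lemma 1.2]{LRT}. The section ring of an ample bundle on a globally $F$-regular projective
variety is strongly $F$-regular, hence $F$-rational and Cohen--Macaulay \cite{S2}.
This gives (b) in characteristic $p$.

\medskip\noindent{\bf Characteristic zero and base change.}
Now let $\kk$ have characteristic zero, and let $\Gamma=H^0(\Xb,L_D)\cap\ZZ[x]$.
The condition of Lemma \ref{sections} is defined over $\QQ$. So $\Gamma$ spans $H^0(\Xb,L_D)$,
and it is a saturated subgroup of $\ZZ[x]$ of finite rank containing $W_D(\ZZ)$.

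Let $f\in\Gamma$. The scheme $\UU\times\Yt$ is smooth over $\ZZ$ with irreducible fibers.
The function $f/\Delta_D$ is regular on its generic fiber, and by (\ref{minors}) it has no pole along
any closed fiber. So it is regular everywhere. By Lemma \ref{sections} and (\ref{BW}) in characteristic
$p$, the reduction of $f$ modulo $p$ is a combination of products of minors.
Thus $\Gamma=W_D(\ZZ)+p\Gamma$ for every $p$, and so $\Gamma=W_D(\ZZ)$.

This proves (\ref{BW}) in characteristic zero. It also shows that $W_D(\ZZ)$ is saturated, which
completes (c). Consequently $\bigoplus_mW_{mD}(\ZZ)$ is a finitely generated flat $\ZZ$-algebra
whose geometric fibers are the rings $R_D$. For $D=D_4$ it gives a flat projective model of $X$,
and semicontinuity carries the vanishing of higher cohomology to characteristic zero.
Finally, a ring whose reductions modulo $p$ are $F$-rational has rational singularities \cite{S1}.
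So $R_D$, and with it $\FF_D$, has rational singularities, and $R_D$ is Cohen--Macaulay. \qed

\noindent{\bf Remark.} For $S\subset[4]$, let $I_S\subset\kk[x]$ be the ideal of maximal minors of
the columns $S$. The ring $\bigoplus_DW_D$ is the multi-Rees algebra of the $I_S$ with $|S|\ge2$.
By Theorem \ref{main} it is a ring of sections on a normal variety, so it is normal.
Hence every product of the ideals $I_S$ is integrally closed. Compare the theorem of
Bruns and Conca \cite{BC} on Borel fixed ideals of maximal minors.

\section{Character formula}

We now decompose the character of $S_D$ into Schur polynomials.
Let $D$ have at most four rows, with column multiplicities $m_S$. Only partitions with at most
four parts occur. For such a partition $\lambda$ of the number of squares of $D$, put
$$
\beta_k=\sum_Sm_S\min(k,|S|)-(\lambda_1+\dots+\lambda_k),\qquad k=1,2,3 .
$$
Let $\mathcal P(D,\lambda)$ be the finite set of $\nu\in\ZZ^4$ such that
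$\sum_i\nu_i=\beta_1+2\beta_2+3\beta_3$ and, for each of the 14 sets $T$,
$$
\sum_{i\in\bar T}\nu_i\ \le\ \sum_{k=1}^3\beta_k\min(k,|T|)-\max(0,\ \beta_{|T|}-m_T).
$$
Let $h(D,\lambda)$ be the dimension of the space of functions on $\mathcal P(D,\lambda)$ given by
polynomials in $\QQ[\nu]$ of degree less than $\beta_1+\beta_2+\beta_3$.

\begin{thm}\label{mult}
The multiplicity of $W_\lambda$ in a good filtration of $W_D$ is zero if some $\beta_k<0$,
and otherwise equals
$$
|\mathcal P(D,\lambda)|-h(D,\lambda).
$$
In characteristic zero this is the multiplicity of $S_\lambda$ in $S_D$.
\end{thm}

For example, let $D$ consist of the six pairs and let $\lambda=(6,3,3)$. Then $\beta=(0,3,0)$, and
$\mathcal P$ consists of the 14 permutations of $3111$, $2220$ and $2211$. These points lie on no quadric
of their three-space, so the multiplicity is $14-10=4$.

By Theorem \ref{main} and its proof, we may take $n=4$ and characteristic zero.
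The {\em degree} of a function on $\TT$ will mean its weight $(\beta_1,\beta_2,\beta_3)$ for $\Gm^3$.

\begin{lem}\label{pole}
A Laurent polynomial $\varphi$ on $\TT$, homogeneous of degree $\beta$, has order
$\ord_{E_T}\varphi-\beta_{|T|}$ along the hypersurface $\Delta_T=0$ of $X^\circ$.
\end{lem}

\pf Let $v$ be the order along this hypersurface. Let $v'$ be the monomial valuation of $\kk(\TT)$
which equals $\ord_{E_T}-\ord_{A_{|T|}}$ on characters. We must show $v=v'$ on $\kk(\TT)$.

By (\ref{DJ}) and Lemma \ref{divisors}(a), the two agree on edge coordinates, hence on all
$t_i-t_j$ and $t_i/t_j$. For $i\in\bar T$ and $j\notin\bar T$, the ratio $t_j/t_i$ has value $1$, so
$1-t_j/t_i$ has value $0$ for both. Thus they agree on $t_i$, and then on all characters.

By Lemma \ref{volume} and (\ref{minors}),
$$
du\wedge\Omega=\pm\,\Theta\;dx/\Delta_{[4]}^4,\qquad \Theta=a_2^4a_3^3t_{[4]}^2\delta^2 .
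$$
The form $dx/\Delta_{[4]}^4$ has no zeros or poles on $X^\circ$. The function $\Theta$ has degree $(3,4,3)$,
and its order along $E_T$ is $2,3,2$ for $|T|=1,2,3$. So $v(\Theta)=v'(\Theta)=-1$.

By symmetry we may assume that $T$ is not one of $1,12,123$. Then $u$ is regular at the generic
point of the hypersurface. Choose a basis $y_1,\dots,y_6$ of characters with values $1,0,\dots,0$.
The form $du\wedge dy_1\wedge\dots\wedge dy_6$ has order zero, so the birational map $(u,y)$ is \'etale at that
point. Hence $v$ is the order along $y_1=0$, which is $v'$. \qed

\noindent{\bf Proof of Theorem \ref{mult}.}
The multiplicity is the dimension of the space of $\UU$-invariant $f\in W_D$ of degree $\lambda_a$
in row $a$ of $x$. A function $f_S$ with $|S|=k$ has degree $1$ in row $k+1$ and degree $-1$ in row $k$.
So $\varphi=f/\Delta_D$ is a regular function of degree $\beta$ on $\Yt$.

Conversely, let $\varphi$ be such a function. Since $Y$ is normal, $\varphi$ is a polynomial in the edge
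coordinates, so its only poles as a function of $x$ are on the hypersurfaces $\Delta_T=0$.
By Lemma \ref{sections} and Theorem \ref{main}, we have $\varphi\Delta_D\in W_D$ exactly when these poles
have order at most $m_T$.

Write $\varphi=a_2^{\beta_2}a_3^{\beta_3}\sum_\nu c_\nu t^\nu$, where $\sum\nu_i=\beta_1+2\beta_2+3\beta_3$.
Regularity along $A_k$ means $\beta_k\ge0$. By (\ref{ordE}), the term with exponent $\nu$ has order
$\sum_k\beta_k\min(k,|T|)-\sum_{i\in\bar T}\nu_i$ along $E_T$. So regularity along the $E_T$ and the bounds on
the poles together say, by Lemma \ref{pole}, that $c$ is supported on $\mathcal P(D,\lambda)$.
Regularity along $Q$ says that $\sum c_\nu t^\nu$ vanishes to order at least $\beta_1+\beta_2+\beta_3$ at
$(1,1,1,1)$. Equivalently, $\sum c_\nu\psi(\nu)=0$ for every polynomial $\psi$ of smaller degree.
These linear conditions have rank $h(D,\lambda)$. \qed

\section{Five rows}\label{fiverows}

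The field $\kk$ again has any characteristic. Consider
$$
D=(12,23,34,14,15,25,1235,1245,1345,2345)=
\begin{array}{*{10}{c@{\,}}}
\Box&&&\Box&\Box&&\Box&\Box&\Box&\\
\Box&\Box&&&&\Box&\Box&\Box&&\Box\\
&\Box&\Box&&&&\Box&&\Box&\Box\\
&&\Box&\Box&&&&\Box&\Box&\Box\\
&&&&\Box&\Box&\Box&\Box&\Box&\Box
\end{array}
$$

\begin{thm}\label{five}
Let $n\ge r\ge5$. For this diagram, $\FF_D$ is not normal, and for all large $m$,
$$
W_{mD}\subset H^0(\FF_D,L_{mD})\subsetneq H^0(\FF_{r,n},L_{mD}).
$$
\end{thm}

The reason is a fact of plane geometry. Six slopes and one cross-ratio determine five points,
up to translation and dilation, in two ways. (The relations among slopes alone are studied by
Martin \cite{Mar}. Our search for two branches was suggested by Zwara's non-normal orbit closure for
the Kronecker quiver \cite{Z}.)

\begin{lem}\label{two}
The function $f_{45}$ has degree two over the field $K=\kk(f_C\mid C\in D)$.
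\end{lem}

\pf Let $z_i=(x_{2i}/x_{1i},\,x_{3i}/x_{1i})$, so that $f_{ij}$ is the slope of the line $z_iz_j$.
Pass to the affine frame in which $z_5=(0,0)$, $z_1=(1,0)$, $z_2=(0,1)$.
Slopes change by the M\"obius transformation taking $f_{15},f_{25},f_{12}$ to $0,\infty,-1$.
In this frame write
$$
z_4=(1+\alpha\tau,\ \tau),\qquad z_3=(\tau',\ 1+\beta\tau'),
$$
and let $\gamma$ be the slope of $z_3z_4$. Then
$$
(\gamma-\beta)\,\tau'=1+\gamma+(\alpha\gamma-1)\,\tau .
$$
The seven functions $f_{12},f_{15},f_{25},\alpha,\beta,\gamma,\tau$ are independent coordinates for five points
modulo translation and dilation. The first six generate the same field $K_0$ as the six
slopes $f_{ij}$ with $ij\in D$. Also $K_0(f_{45})=K_0(\tau)$, since the line $z_4z_5$ has slope
$\tau/(1+\alpha\tau)$ in our frame.

Put $y_i=f_{[5]\setminus i}$ for $i\le4$. By (\ref{DJ}) their cross-ratio is
$$
\kappa=\frac{(y_1-y_4)(y_2-y_3)}{(y_1-y_3)(y_2-y_4)}
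=\pm\frac{\Delta_{235}\Delta_{145}}{\Delta_{245}\Delta_{135}}
=\pm\frac{\tau\,\tau'}{(1+\alpha\tau)(1+\beta\tau')} .
$$
The numerator and denominator on the right are quadratic in $\tau$ over $K_0$. They are coprime,
because the denominator equals $\gamma(1+\beta)/(\gamma-\beta)$ at $\tau=0$ and
$(1+\alpha)/(1-\alpha\gamma)$ at $\tau'=0$. Hence $[K_0(\tau):K_0(\kappa)]=2$.

The group $GL(2)$, acting on rows 4 and 5 of $x$, fixes $K_0(\tau)$ and moves the three distinct
functions $y_1,y_2,y_3$ by arbitrary simultaneous M\"obius transformations.
So they are algebraically independent over $K_0(\tau)$. Since $K=K_0(\kappa,y_1,y_2,y_3)$ and
$K(f_{45})=K_0(\tau,y_1,y_2,y_3)$, the lemma follows. \qed

\noindent{\bf Proof of Theorem \ref{five}.}
Give $x_{ai}$ the degree $\lfloor a/2\rfloor$. If $|C|$ is $2$ or $4$, every ratio
$\Delta_{I,C}/\Delta_C$ has non-negative degree, and the only ones of degree zero are $1$ and $f_C$.
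So the degree zero part of $\kk[U_D]$ is $A=\kk[f_C\mid C\in D]$.

By Lemma \ref{two}, $f_{45}$ satisfies a quadratic equation over $A$. Let $a$ be its leading
coefficient, and put $\xi=af_{45}$. Then $\xi$ is integral over $A$ and has degree zero.
It is not in $K$, so it is not in $\kk[U_D]$. But it is a rational function on $\FF_D$, since
generically $V_4=V_{14}\cap V_{34}$ and $V_5=V_{15}\cap V_{25}$. Thus $\FF_D$ is not normal.

Next we show that $\xi$ is regular on $\pi^{-1}(U_D)\subset\FF_{r,n}$. Let $\eta$ be the normalization
map of $\FF_{r,n}$, and put $\mathcal Q=\eta_*\OO/\OO$. This coherent sheaf is $G$-equivariant, so the
closures of its associated points are $G$-stable. Hence all its associated points lie in $U$.
By integrality, $\xi$ defines a section of $\mathcal Q$ over $\pi^{-1}(U_D)\supset U$.
This section vanishes on $U$, where $\xi$ is visibly regular. So it is zero.

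The set $\pi^{-1}(U_D)$ is the non-vanishing locus of $\Delta_D$. Therefore $\xi\Delta_D^m$ extends to a
global section of $L_{mD}$ on $\FF_{r,n}$ for all large $m$ \cite[II.5.14]{H}.
It does not come from $\FF_D$, because $\xi\notin\kk[U_D]$. \qed

Together with \cite{KM}, Theorems \ref{main} and \ref{five} show that the equality
$H^0(\FF_{r,n},L_D)=W_D$ holds for all diagrams with at most $r$ rows if and only if $r\le4$.
The same is true of the normality of all $\FF_D$, and of all $R_D$.
Our example leaves three weaker questions open for $r=5$: whether $\FF_{5,n}$ itself is normal,
whether the $L_D$ have higher cohomology on it, and whether $H^0(\FF_D,L_D)=W_D$.

\end{document}
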